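\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\DN}{\Delta_p^{\mathrm N}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
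\allowdisplaybreaks

\title[Schauder estimates for the time derivative]{Schauder estimates for the time derivative in degenerate parabolic $p$-Laplace type equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{degenerate parabolic equation; normalized $p$-Laplacian; time derivative; Schauder estimates}
\subjclass[2020]{35K65, 35K92, 35B65, 35D40}

\begin{abstract}
We prove that bounded viscosity solutions of
\[
 u_t-|Du|^{\gamma}\DN u=f
\]
are continuously differentiable in space and time when $f$ is Dini continuous, and that $u_t$ is H\"older continuous when $f$ is. The field $|Du|^\gamma Du$ is Lipschitz continuous in space, which is optimal. These results hold for all $n\ge2$, all $1<p<\infty$, and all $\gamma$ above a threshold $\gamma_*(n,p)$. The threshold is zero for $p=2$ and is smaller than $p-2$ for $p>2$. Continuity of $u_t$ is thereby extended from the parabolic $p$-Laplace equation to equations with no divergence structure. We also show that the H\"older exponent of $u_t$ must tend to zero as $n\to\infty$.
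\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the time derivative of viscosity solutions to
\begin{equation}\label{eq:main}
 u_t-|Du|^\gamma\DN u=f\quad\text{in }Q_1=B_1\times(-1,0]\subset\R^n\times\R,
\end{equation}
where $n\ge2$, $1<p<\infty$, $\gamma>0$, and
\[
 \DN u:=\Delta u+(p-2)|Du|^{-2}\langle D^2u\,Du,Du\rangle .
\]
The choice $\gamma=p-2$ gives the parabolic $p$-Laplace equation. For all other values of $\gamma$ the equation is not in divergence form.

The spatial gradient of a solution is H\"older continuous. This is due to DiBenedetto--Friedman \cite{DF85} for $\gamma=p-2$, to Jin--Silvestre \cite{JS17} for $\gamma=0$, and to Imbert--Jin--Silvestre \cite{IJS19} for general $\gamma$. Bounded sources were included by Attouchi \cite{A20}.

Less is known about $u_t$. Its square integrability was studied in \cite{L08,DPZZ20,FPS23}. Lee--Lian--Yun--Zhang \cite{LLYZ25} proved by Bernstein's method that $u_t$ is bounded when $\gamma>0$ and $f=0$, and Lee--Yun \cite{LY26} treated $\gamma=0$. For sources that are merely bounded, both this bound and the natural $C^{1,1/(1+\gamma)}$ estimate in space can fail \cite{T26}. Very recently, H\"older continuity of $u_t$ was obtained in \cite{H26} for the equation $u_t=\Delta_pu$. That proof applies energy estimates to the linearized equation and uses the fact that $u_t$ is a divergence. Neither tool is available in that form for $\gamma\ne p-2$. This leaves the following question:
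\begin{center}
\emph{Are solutions of \eqref{eq:main} of class $C^1$ in space and time,\\ and does $u_t$ inherit the H\"older continuity of $f$?}
\end{center}

We give a positive answer for all $\gamma$ above a threshold. Let $\bar\alpha=\bar\alpha(n,p)\in(0,1]$ be the supremum of those $s\in(0,1)$ for which an estimate $[Dh]_{C^{s}(B_{1/2})}\le C\|h\|_{L^\infty(B_1)}$ holds for all $p$-harmonic functions $h$ in $B_1$. Set
\begin{equation}\label{eq:threshold}
 \gamma_*(n,p):=\max\Big\{\frac1{\bar\alpha},\ \frac{n-2}{n-1}(p-1)\Big\}-1 .
\end{equation}
We write $\omega_f(r)$ for the supremum of $|f(x,t)-f(y,s)|$ over points of $Q_1$ with $|x-y|\le r$ and $|t-s|\le r$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $1<p<\infty$ and $\gamma>\gamma_*(n,p)$. Let $u$ be a bounded viscosity solution of \eqref{eq:main} with $f$ bounded.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\int_0^1\omega_f(r)\frac{dr}r<\infty$, then $u_t$ exists and is continuous in $Q_1$, and
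\begin{equation}\label{eq:flux}
 \|u_t\|_{L^\infty(Q_{1/2})}+\big\|D(|Du|^\gamma Du)\big\|_{L^\infty(Q_{1/2})}\le C.
\end{equation}
In particular, $u(\cdot,t)\in C^{1,\frac1{1+\gamma}}(B_{1/2})$ uniformly for $t\in(-\frac14,0]$.
\item There is $\alpha_0=\alpha_0(n,p,\gamma)>0$ such that, if $\omega_f(r)\le Kr^\alpha$ with $0<\alpha\le\alpha_0$, then
\[
 \|u_t\|_{C^{\alpha,\frac\alpha2}(Q_{1/2})}\le C .
\]
\end{enumerate}
The constants depend only on $n,p,\gamma$, $\|u\|_{L^\infty(Q_1)}$, $\|f\|_{L^\infty(Q_1)}$, and on $\omega_f$ in \textup{(i)} and $K,\alpha$ in \textup{(ii)}.
\end{theorem}

\begin{remark}\label{rem:range}
The threshold is finite for all $n$ and $p$, and $\gamma_*(n,2)=0$. In their proof of the $C^{p'}$-conjecture, Lee and Oh \cite[Theorem~1.2]{LO26} showed that $\bar\alpha>\frac1{p-1}$ for all $n\ge2$ and $p>2$. Hence $\gamma_*<p-2$, and
\[
 \text{Theorem~\ref{thm:main} holds in every dimension for all }p\ge2,\ \gamma\ge p-2,\ \gamma>0.
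\]
Their theorem, whose proof is computer-assisted, is used only for this bound on $\gamma_*$. Similarly, \cite[Theorem~1.2]{BDN26} gives $\gamma_*(3,p)=0$ for $\frac43\le p\le2$.

The solution $ct+|x|^{\frac{2+\gamma}{1+\gamma}}$ shows that the spatial regularity in (i) is optimal. Applying \eqref{eq:flux} to $p$-harmonic functions shows that the condition $1+\gamma\ge1/\bar\alpha$ is necessary for it. We make no claim for $\gamma\le\gamma_*$, and in particular none for $\gamma=0$.
\end{remark}

As far as we know, Theorem~\ref{thm:main} is new for every admissible $\gamma\ne p-2$, even when $f=0$. For $\gamma=p-2$ and $f=0$ it gives another proof of the H\"older continuity obtained in \cite{H26}.

The spatial exponent $\frac1{1+\gamma}$ does not depend on the dimension. The exponent $\alpha_0$ necessarily does.

\begin{theorem}\label{thm:dimension}
Let $1<p<\infty$ and $\gamma>0$. There is $C=C(p,\gamma)$ such that, for all large $n$, equation \eqref{eq:main} with $f=0$ has a bounded solution with $u_t\notin C^{\alpha,\frac\alpha2}(Q_{1/2})$ for every $\alpha>Cn^{-1/2}$.
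\end{theorem}

\subsection{Ideas of the proof of Theorem~\ref{thm:main}}
Suppose first that $f=0$. Then $u_t$ solves a linear equation that degenerates on the critical set $\{Du=0\}$. This set can disconnect the domain, as it does for $ct+|x_1|^{\frac{2+\gamma}{1+\gamma}}$. There are three points to settle.

\begin{enumerate}[label=\roman*)]
\item Extreme values of $u_t$ could be concentrated near the critical set. Where $u_t$ is not small, however, the equation forces $|D^2u|\ge c|Du|^{-\gamma}$. A power $|Du|^{1+a}$ is then a strict subsolution of the linearized equation, strong enough to absorb its singular drift. This observation comes from the Bernstein argument of \cite{LLYZ25}. We give it a two-point form (Lemma~\ref{lem:doubling}), in the spirit of \cite{IL90}. The time increment is one of the variables, so that the lower bound on $u_t$ holds automatically at a maximum.

\item Information has to cross the critical set. In divergence form one uses weighted Poincar\'e inequalities for this, as in \cite{DS06}. We show instead that a critical set which separates has flat points (Lemmas~\ref{lem:curvature} and~\ref{lem:flat}), and we cross it at such a point. The outcome is a strong maximum principle for $u_t$ that is stable under limits (Proposition~\ref{prop:smp}).

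\item A Dini or H\"older source cannot be differentiated. We use Caffarelli's perturbation method \cite{C89} on the intrinsic cylinders of \cite{DF85}, with the functions $bt+\psi(x)$ in place of polynomials. This requires an estimate for the homogeneous equation that is linear in the distance from such functions (Proposition~\ref{prop:linear}).
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:doubling} contains the two-point lemma, and Section~\ref{sec:flat} studies the gradient near the critical set. The homogeneous equation is treated in Section~\ref{sec:hom}, and the source is introduced in Section~\ref{sec:step}. Both theorems are proved in Section~\ref{sec:proofs}.

\subsection{Notation}
\begin{itemize}
\item We set $\beta:=\frac1{1+\gamma}$. Except in the proof of Theorem~\ref{thm:dimension}, we assume $\gamma>\gamma_*$, that is,
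\begin{equation}\label{eq:conditions}
 \beta<\bar\alpha\qquad\text{and}\qquad(n-2)(p-1)\beta<n-1 .
\end{equation}
\item For $Z=(x,t)$, we put $Q_r^\mu(Z):=B_r(x)\times(t-r^2\mu^{-\gamma},t]$ and $Q_r(Z):=Q_r^1(Z)$. The center is omitted when it is the origin.
\item $D$ is the derivative in $x$, and $\osc$ is the essential oscillation.
\item Constants $c,C>0$ may change from line to line. They depend on $n,p,\gamma$ and on the parameters fixed in the statement being proved.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Viscosity solutions}
Let $A(\xi):=|\xi|^\gamma\big(I+(p-2)|\xi|^{-2}\xi\otimes\xi\big)$ and $A(0):=0$. Since $\gamma>0$, the function $A$ is continuous.

\begin{definition}
A continuous function $u$ is a viscosity subsolution of \eqref{eq:main} if
\[
 \varphi_t(Z)-\tr\big(A(D\varphi(Z))D^2\varphi(Z)\big)\le f(Z)
\]
whenever $\varphi\in C^2$ touches $u$ from above at $Z$ in some cylinder $Q_r(Z)$. Supersolutions are defined symmetrically, and a solution is both.
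\end{definition}

Testing in backward cylinders is equivalent to the usual definition \cite{J01}. By the \emph{homogeneous equation} we mean \eqref{eq:main} with $f=0$. We use the following results.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} There is $\sigma\in(0,1)$ such that, if $f$ is continuous and $|u|+|f|\le L$ in $Q_1$, then $u$ and $Du$ are bounded in $C^\sigma(Q_r)$ by $C(L,r)$ for every $r<1$ \cite{IJS19,A20}.
\item\label{P2} The homogeneous equation satisfies the comparison principle. It has a unique solution in $Q_r$ for given continuous data on the parabolic boundary. Locally uniform limits of solutions are solutions. See \cite[Section~5]{IJS19} and \cite[Section~8]{CIL92}.
\item\label{P3} A time-independent solution of the homogeneous equation is $p$-harmonic \cite{JLM01}.
\end{enumerate}

\subsection{Scaling properties}
If $u$ is a solution in $Q_r^\mu(Z_0)$, $Z_0=(x_0,t_0)$, then
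\begin{equation}\label{eq:scaling}
 u_{r,\mu}(x,t):=\frac{u(x_0+rx,\ t_0+r^2\mu^{-\gamma}t)-u(Z_0)}{r\mu}
\end{equation}
solves an equation of the same form in $Q_1$. The gradient is multiplied by $\mu^{-1}$, while $u_t$ and $f$ are multiplied by $r\mu^{-1-\gamma}$. The choice $\mu=r^\beta$ leaves $u_t$ unchanged.

If $|Du|\le1$ and $|f|\le1$ in $Q_1$, then $\osc_{Q_1}u\le C$. Indeed, the maximum of $\pm u(\cdot,t)-|x|^2$ is attained in $\overline B_{1/2}$, and by the viscosity inequalities it increases in $t$ at a rate at most $C$.

Let $\cS$ be the class of solutions of the homogeneous equation in $Q_1$ with $|Du|\le1$ and $u(0,0)=0$. We say that $u_j\to u$ in $\cS$ if $u_j$ and $Du_j$ converge uniformly in each $Q_r$, $r<1$. By \ref{P1} and \ref{P2}, the class $\cS$ is compact.

\subsection{Noncritical points}
Near a point of $\cR(u):=\{Du\neq0\}$ the equation is uniformly parabolic with H\"older coefficients. By the Schauder theory \cite{LSU68}, a solution of the homogeneous equation is smooth in $\cR(u)$. There $w=u_t$ solves
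\begin{equation}\label{eq:lin}
 w_t=\tr\big(A(Du)D^2w\big)+\sum_l\tr\big(\partial_{\xi_l}A(Du)D^2u\big)\,w_{x_l}.
\end{equation}
More precisely, let $u\in\cS$, $Z\in Q_{7/8}$ and $|Du(Z)|\ge\delta$, where $\delta\le\frac12$. By \ref{P1} and the Schauder estimates for $u_{r,\delta}$, with $r$ a suitable power of $\delta$, there is $\rho=\delta^C$ such that
\begin{equation}\label{eq:smooth}
 |Du|\ge\delta/2,\qquad |D^2u|+|u_{tt}|\le\delta^{-C}\qquad\text{in }Q_\rho(Z).
\end{equation}
The interior estimates for \eqref{eq:lin} then give
\begin{equation}\label{eq:smoothosc}
 \osc_{Q_r(Z)}u_t\le C(\delta)\,r\osc_{Q_\rho(Z)}u_t\qquad\text{for }r\le\rho .
\end{equation}
Finally, if $u_j\to u$ in $\cS$, then $u_j\to u$ smoothly on compact subsets of $\cR(u)$.

\section{Maxima near the critical set}\label{sec:doubling}

Fix $a:=\frac12\min\{1,\gamma\}$ and the pair of conjugate convex functions
\[
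 P(z):=\frac a{1+a}|z|^{1+\frac1a},\qquad P^*(\xi):=\frac{|\xi|^{1+a}}{1+a}.
\]
Then $P\in C^2$ and $\|D^2P\|=\frac1a|DP|^{1-a}$. Given $k,\eps>0$, a vector $e\in\R^n$ and a smooth function $\zeta$, define
\begin{equation}\label{eq:Theta}
 \Theta(x,t,y,s):=u(x,t)-u(y,s)-k(t-s)-\eps\zeta(y,s)-\eps P\Big(\frac{x-y}\eps-e\Big).
\end{equation}
The next lemma keeps the maxima of $\Theta$ away from the critical set, uniformly in $\eps$.

\begin{lemma}\label{lem:doubling}
For every $k_0>0$ there is $c_0\in(0,1)$ with the following property. Let $u$ solve the homogeneous equation, let $k\ge k_0$, and let $|\zeta_s|+|D\zeta|+|D^2\zeta|\le N$ with $N\ge1$. Suppose that $\Theta\le\Theta(\bar x,\bar t,\bar y,\bar s)$ at all nearby points with $s\le\bar s$ and $t-s\le\bar t-\bar s$. Then
\[
 |Du(\bar x,\bar t)|\ge(c_0/N)^{1/a}.
\]
\end{lemma}

\begin{proof}
Put $\xi:=Du(\bar x,\bar t)$ and suppose that $N|\xi|^a<c_0$. Then $|\xi|\le1$, and $N|\xi|^{\gamma-a}\le c_0$ because $\gamma-a\ge a$. The first-order conditions in space give
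\[
 \xi=DP\Big(\frac{\bar x-\bar y}\eps-e\Big),\qquad \xi':=Du(\bar y,\bar s)=\xi-\eps D\zeta(\bar y,\bar s).
\]
Set $K:=|\xi|^{1-a}/(a\eps)$. We freeze $(y,s)$ and use the subsolution inequality at $(\bar x,\bar t)$ to get $k_0\le C|\xi|^\gamma K$. Hence $\xi\ne0$ and
\begin{equation}\label{eq:Neps}
 N\eps\le CN|\xi|^{1+\gamma-a}\le Cc_0|\xi| .
\end{equation}
For small $c_0$ we obtain $|\xi'-\xi|\le|\xi|/2$. Thus $u$ is smooth near both points. Decreasing $t$ alone, and then $t$ and $s$ together, we find
\begin{equation}\label{eq:times}
 u_t(\bar x,\bar t)\ge k_0,\qquad u_t(\bar y,\bar s)\le u_t(\bar x,\bar t)+N\eps .
\end{equation}

Let $X:=D^2u(\bar x,\bar t)$, $Y:=(D^2u+\eps D^2\zeta)(\bar y,\bar s)$ and $S:=\|Y\|$. The second-order condition implies
\[
 \langle Xv,v\rangle\le\langle Yw,w\rangle+K|v-w|^2\qquad\text{for all }v,w\in\R^n .
\]
The choice $w=v-(K+S)^{-1}Yv$ yields $X\le Y-(K+S)^{-1}Y^2$. Therefore
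\begin{equation}\label{eq:upper}
 k_0\le u_t(\bar x,\bar t)\le\tr(A(\xi)Y)-c\,\frac{|\xi|^\gamma S^2}{K+S},
\end{equation}
and in particular $|\xi|^\gamma S\ge c$. At the other point, $\|A(\xi')-A(\xi)\|\le CN\eps|\xi|^{\gamma-1}$ gives
\begin{equation}\label{eq:lower}
 u_t(\bar y,\bar s)\ge\tr(A(\xi)Y)-CN\eps|\xi|^{\gamma-1}S-CN\eps .
\end{equation}
Since $1\le C|\xi|^{\gamma-1}S$, it follows from \eqref{eq:times}--\eqref{eq:lower} that
\[
 \frac{|\xi|^\gamma S^2}{K+S}\le CN\eps|\xi|^{\gamma-1}S .
\]
Using \eqref{eq:Neps} and $S^{-1}\le C|\xi|^\gamma$, we conclude that
\[
 |\xi|\le CN\eps\Big(1+\frac KS\Big)\le Cc_0|\xi|+CN|\xi|^{1+\gamma-a}\le Cc_0|\xi| .
\]
This is impossible if $c_0$ is small.
\end{proof}

As a first application, we turn approximate bounds on time increments into pointwise bounds on $u_t$, by an iteration of De Giorgi type. For $u\in\cS$ define
\[
 \cD^\pm(k,R):=\max\big\{u(x,t)-u(x,s)-k(t-s):\ (x,t),(x,s)\in\overline{Q_R},\ \pm(t-s)\ge0\big\}.
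\]
Thus $\cD^+(k,R)=0$ means that $u_t\le k$ in $Q_R$, and $\cD^-(k,R)=0$ means that $u_t\ge k$ in $Q_R$.

\begin{lemma}\label{lem:degiorgi}
For $k_0>0$ and $\tau\in(0,\frac18]$ there is $\eps_*>0$ such that, for all $u\in\cS$ and $k\ge k_0+\tau$,
\[
 \cD^\pm(k,\tfrac34)\le\eps_*\quad\Longrightarrow\quad\cD^\pm(k\pm\tau,\tfrac58)=0 .
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} We claim that there is $m=m(k_0)$ such that, for $\tau\le\frac18$, $k\ge k_0+\tau$ and $\frac12\le R\le\frac34$,
\begin{equation}\label{eq:halving}
 \cD^\pm(k,R)\le\tau^m\quad\Longrightarrow\quad\cD^\pm(k\pm\tau,R-\tau)\le\tfrac12\tau^m .
\end{equation}
In this step $C$ is independent of $m$, $\tau$ and $k$. Suppose that \eqref{eq:halving} fails. Put $k':=k\pm\tau$ and $\eps:=\tau^m/4$. Take $\zeta\ge0$ with $\zeta=0$ in $Q_{R-\tau}$, $\zeta=4$ in $Q_1\setminus Q_{R-\tau/2}$, and $N\le C\tau^{-2}$. We maximize $\Theta$, with $k'$ in place of $k$ and $e=0$, over the points of $\overline{Q_R}\times\overline{Q_R}$ with $\pm(t-s)\ge0$. Since $|Du|\le1$ and $|z|-P(z)\le1$, at a maximum point we have
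\begin{align*}
 2\eps<\Theta&\le\eps+\big[u(y,t)-u(y,s)-k'(t-s)\big]-\eps\zeta(y,s)\\
 &\le5\eps-\tau|t-s|-\eps\zeta(y,s).
\end{align*}
So the bracket is positive, $0<|t-s|\le\tau^{m-1}$, and $(y,s)\in Q_{R-\tau/2}$. Comparison with $x=y$ gives $|x-y|\le C\eps$. For large $m$, neither point lies on the parabolic boundary of $Q_R$. Lemma~\ref{lem:doubling} then gives $|Du(x,t)|\ge\tau^C$.

By \ref{P1}, for large $m$ we also have $|Du|\ge\tau^C$ on the segment from $(y,s)$ to $(y,t)$. The mean value theorem gives a point $(y,t')$ of this segment where $\pm(u_t-k)>\tau$. By \eqref{eq:smooth}, we have $\pm(u_t-k)>\tau/2$ on a segment $\{y\}\times[t'-\tau^C,t']\subset Q_R$. Hence $\tau^m\ge\cD^\pm(k,R)\ge\frac12\tau^{C+1}$, which is false for large $m$.

\smallskip
\textit{Step 2.} Let $\tau_j:=2^{-j/m}\tau_0$, with $\tau_0$ chosen so that $\sum_{j\ge0}\tau_j=\tau$, and let $\eps_*:=\tau_0^m$. Applying \eqref{eq:halving} with $\tau_0,\tau_1,\dots$ in turn, we get $\cD^\pm(k\pm\tau,\frac34-\tau)\le\tau_j^m$ for every $j$.
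\end{proof}

Part (i) of the next corollary is the estimate of \cite{LLYZ25}.

\begin{corollary}\label{cor:bounded}
\textup{(i)} If $u\in\cS$ and $r<1$, then $|u_t|\le C(r)$ in $Q_r$.

\textup{(ii)} If $u_j\to u$ in $\cS$ and $u_t\equiv M>0$, then $\|\partial_tu_j-M\|_{L^\infty(Q_{1/2})}\to0$.
\end{corollary}

\begin{proof}
By \ref{P1}, $\cD^+(k,\frac34)\le\sup_{h>0}(Ch^\sigma-kh)$, which tends to zero as $k\to\infty$. Lemma~\ref{lem:degiorgi}, applied to $\pm u$, gives (i) for $r=\frac58$. The general case follows from \eqref{eq:scaling} with $\mu=1$. In (ii), both quantities $\cD^\pm(M,\frac34)$ tend to zero along the sequence, and we apply the lemma with $k_0=M/2$ and arbitrarily small $\tau$.
\end{proof}

\section{Gradient growth and flat points}\label{sec:flat}

\subsection{Growth of the gradient}
Fix $\beta'\in(\beta,\bar\alpha)$ with $\gamma\beta'\le1$. The following lemma adapts the elliptic argument of Ara\'ujo--Teixeira--Urbano \cite{ATU17}. It is the only place where the first condition in \eqref{eq:conditions} enters.

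\begin{lemma}\label{lem:growth}
There is $C_0\ge1$ with the following property. Let $u$ solve the homogeneous equation in $Q_R(Z)$, with $|Du|\le2$ and $|u_t|\le S$ there. If $0<r\le R$ and
\[
 \mu\ge C_0\max\big\{|Du(Z)|,\ (Sr)^\beta,\ (r/R)^{\beta'}\big\},
\]
then $Q_r^\mu(Z)\subset Q_R(Z)$ and $|Du|\le\mu/2$ in $Q_r^\mu(Z)$.
\end{lemma}

\begin{proof}
Since $\beta'<\bar\alpha$, there is $\theta\le\frac14$ such that $|Dh-Dh(0)|\le\frac14\theta^{\beta'}$ in $B_\theta$ for every $p$-harmonic $h$ with $|Dh|\le1$ in $B_1$. Put $\lambda:=\theta^{\beta'}$. By \ref{P3} and the compactness of $\cS$, there is $\kappa>0$ such that
\begin{equation}\label{eq:onegrad}
 v\in\cS,\ |v_t|\le\kappa\quad\Longrightarrow\quad|Dv-Dv(0,0)|\le\lambda/2\ \text{ in }B_\theta\times(-\tfrac14,0].
\end{equation}
Let $d:=|Du(Z)|$, $r_j:=\theta^jR$ and
\[
 \mu_j:=\max\big\{2d/\lambda,\ (Sr_j/\kappa)^\beta,\ 2\lambda^j\big\}.
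\]
Then $\mu_{j+1}\ge\lambda\mu_j$. Since $\theta^2\lambda^{-\gamma}\le\theta\le\frac14$, the heights of the cylinders $Q_{r_j}^{\mu_j}(Z)$ decrease at least by a factor $4$ at each step.

We claim that $|Du|\le\mu_j$ in $Q_{r_j}^{\mu_j}(Z)$. This is clear for $j=0$. If it holds for $j$, then \eqref{eq:onegrad} applies to $u_{r_j,\mu_j}$ and gives $|Du|\le d+\lambda\mu_j/2\le\mu_{j+1}$ in the next cylinder.

Finally, let $r_{j+1}<r\le r_j$. If $C_0$ is large, then $\mu\ge2\mu_j$, and so $Q_r^\mu(Z)\subset Q_{r_j}^{\mu_j}(Z)$.
\end{proof}

As a consequence, for $u\in\cS$ and $R<1$,
\begin{equation}\label{eq:hessian}
 |Du|^\gamma|D^2u|\le C(R)\quad\text{in }\cR(u)\cap Q_R .
\end{equation}
Indeed, let $d=|Du(Z)|>0$. By Corollary~\ref{cor:bounded}, the lemma applies with $r=cd^{1+\gamma}$ and $\mu=Cd$. Then $u_{r,\mu}\in\cS$ has a gradient of length $1/C$ at the origin, and \eqref{eq:smooth} gives $|D^2u(Z)|\le C\mu/r$.

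\subsection{Flat points}
Fix $M>0$. We call a continuous field $G:B_1\to\R^n$ \emph{admissible} if, in $\Omega:=\{G\ne0\}$, it is the gradient of a smooth solution of
\begin{equation}\label{eq:torsion}
 |D\psi|^\gamma\DN\psi=M,
\end{equation}
and $|G|^\gamma|DG|$ is bounded in $\Omega\cap B_r$ for each $r<1$. No equation is imposed outside $\Omega$. We write $\nu:=G/|G|$ in $\Omega$.

The next estimate uses the second condition in \eqref{eq:conditions}. It concerns the geometric quantity of Sternberg--Zumbrun \cite{SZ98}. Its proof combines two divergence structures, as is done in \cite{FPS23}. The weight is critical: the integral of $|G|^{\gamma-1}|DG|^2$ diverges for one-dimensional solutions.

\begin{lemma}\label{lem:curvature}
If $G$ is admissible, then $\int_{\Omega\cap B_r}|G|^{1+\gamma}|D\nu|^2\,dx<\infty$ for every $r<1$.
\end{lemma}

\begin{proof}
In $\Omega$ put $m:=|G|$, $\Pi:=I-\nu\otimes\nu$, $q:=p-1$, and
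\[
 T:=\Pi D^2\psi\,\Pi,\qquad H:=\tr T,\qquad v:=\Pi D^2\psi\,\nu,\qquad h:=\langle D^2\psi\,\nu,\nu\rangle .
\]
Then
\[
 Dm=v+h\nu,\qquad \dv\nu=\frac Hm,\qquad(\nu\cdot D)\nu=\frac vm,\qquad m^2|D\nu|^2=|T|^2+|v|^2,
\]
and \eqref{eq:torsion} reads $M=m^\gamma(H+qh)$. Moreover,
\[
 \dv\big[(\nu\cdot D)\nu-\nu\dv\nu\big]=\tr\big((D\nu)^2\big)-(\dv\nu)^2=\frac{|T|^2-H^2}{m^2}.
\]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, nondecreasing and zero near $0$. Define
\[
 \phi(m):=m^{1+\gamma}\chi(m)+(q-1-\gamma)\int_0^ms^\gamma\chi(s)\,ds,
 \qquad\text{so that}\qquad
 \phi'=qm^\gamma\chi+m^{1+\gamma}\chi' .
\]
The integral lies between $0$ and $\beta m^{1+\gamma}\chi$. Hence $\phi=\ell m^{1+\gamma}\chi$, with $\ell=\ell(m)$ between $1$ and $q\beta$. The field
\[
 W:=\phi(m)\big[(\nu\cdot D)\nu-\nu\dv\nu\big]+M\chi(m)\nu,
\]
extended by zero, is smooth in $B_1$, and $|W|\le Cm^\gamma|DG|+M$ in $\Omega$. We compute
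\begin{align*}
 \dv W&=\frac\phi{m^2}(|T|^2-H^2)+\frac{\phi'}m(|v|^2-Hh)+m^\gamma(H+qh)\Big(\frac{\chi H}m+\chi'h\Big)\\
 &=m^{\gamma-1}\chi\big[\ell|T|^2+(1-\ell)H^2\big]+\frac{\phi'}m|v|^2+qm^\gamma\chi'h^2 .
\end{align*}
The terms containing $Hh$ have cancelled by the choice of $\phi$. If $\ell\le1$, the bracket is at least $\ell|T|^2$. If $\ell>1$, then $H^2\le(n-1)|T|^2$ shows that it is at least $(n-1-(n-2)q\beta)|T|^2$. By \eqref{eq:conditions},
\[
 \dv W\ge c\,\chi(m)\,m^{1+\gamma}|D\nu|^2 .
\]
Integrate against a cutoff function and let $\chi$ increase to $1$ on $(0,\infty)$. The local bound on $W$ does not depend on $\chi$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $G_i$ be admissible fields, with $G_i(0)=0$, such that
\[
 |G_i|^\gamma|DG_i|\le C\ \text{ in }\Omega_i,\qquad\int_{\Omega_i}|G_i|^{1+\gamma}|D\nu_i|^2\,dx\to0,\qquad|B_1\setminus\Omega_i|\ge c>0 .
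\]
Then a subsequence converges uniformly to a field $G$, and there are $\rho\in(0,1)$ and a unit vector $e_0$ such that $G=|G|e_0$ in $\overline B_\rho$.
\end{lemma}

\begin{proof}
The fields $|G_i|^\gamma G_i$ are uniformly Lipschitz, so a subsequence of $G_i$ converges uniformly. By the Schauder estimates the convergence is locally smooth in $\{G\ne0\}$. There $D\nu=0$, and \eqref{eq:torsion} reduces to $D|G|^{1+\gamma}=M'\nu$ with $M':=(1+\gamma)M/(p-1)$.

On a component $O$ of $\{G\ne0\}$, the vector $\nu$ is therefore constant and $|G|^{1+\gamma}=M'(x\cdot\nu-b)$ for some $b$. This function vanishes on $\partial O\cap B_1$, so $O$ is the whole cap $B_1\cap\{x\cdot\nu>b\}$. Since $G(0)=0$, we have $b\ge0$.

The caps are disjoint, so only finitely many of them meet $B_{1/2}$. Those with $b>0$ miss a neighborhood of the origin. Two caps with $b=0$ would cover $B_1$ up to a null set, contrary to $|B_1\setminus\Omega_i|\ge c$. Hence at most one cap meets a small ball $\overline B_\rho$.
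\end{proof}

\section{The homogeneous equation}\label{sec:hom}

\subsection{A strong maximum principle}
We state the principle for sequences, because we need it when the oscillation of $u_t$ tends to zero. Positive $\omega_j$ correspond to maxima of $\partial_tu_j$, and negative $\omega_j$ to minima.

\begin{proposition}\label{prop:smp}
Let $u_j\to u$ in $\cS$, let $M_j\to M>0$, and let $\omega_j\ne0$ be bounded and of one sign. Assume that
\[
 z_j:=\frac{M_j-\partial_tu_j}{\omega_j}
\]
satisfies $0\le z_j\le1$ a.e.\ in $Q_1$, and that $\essinf_{Q_r}z_j\to0$ for every $r\in(0,1)$. Then $\cR(u)$ has full measure in $Q_1$, $u_t\equiv M$, and $z_j\to0$ locally uniformly in $\cR(u)$.
\end{proposition}

\begin{proof}
Each $z_j$ solves the equation \eqref{eq:lin} associated with $u_j$. Every subsequence therefore has a further subsequence along which $\omega_j\to\omega$ and $z_j\to z$ locally uniformly in $\cR(u)$. The limit $z\ge0$ solves \eqref{eq:lin}, and $u_t=M-\omega z$ in $\cR(u)$. Define
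\[
 \Omega_t:=\{x\in B_1:\ (x,t)\in\cR(u),\ z(x,t)=0\},\qquad G_t:=Du(\cdot,t)\mathbf 1_{\Omega_t}.
\]
It suffices to prove that $|B_1\setminus\Omega_t|=0$ for a.e.\ $t$.

\smallskip
\textit{Step 1: the sets $\Omega_t$.}
Let $x\in\Omega_t$. By the classical strong maximum principle, $z=0$ in a small cylinder $Q_\rho(x,t)$. There $u_t=M$, so $Du$ does not depend on time. Continuing along the vertical line, we obtain
\begin{equation}\label{eq:nested}
 \Omega_t\subset\Omega_s\quad\text{and}\quad Du(\cdot,s)=Du(\cdot,t)\ \text{ in }\Omega_t,\qquad\text{for }-1<s<t .
\end{equation}
Also, $\Omega_t$ is open and relatively closed in $\{Du(\cdot,t)\ne0\}$. Hence $Du(\cdot,t)=0$ on $\partial\Omega_t\cap B_1$. Together with \eqref{eq:hessian}, this shows that $G_t$ is admissible.

\smallskip
\textit{Step 2: leaving the critical set.}
Let $Z_0$ be a point with
\begin{equation}\label{eq:contact}
 Du(Z_0)=0\qquad\text{and}\qquad\essinf_{Q_\rho(Z_0)}z_j\to0\ \text{ for all small }\rho .
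\end{equation}
For small $r$, rescale $u_j$ and $u$ at $Z_0$ by \eqref{eq:scaling} with $\mu=r^\beta$. This does not change the values of $z_j$. In this step we keep the same names for the rescaled functions.

\smallskip
\noindent\textit{Claim.} For every $e\in\R^n$ there are $\delta=\delta(M,|e|)>0$, independent of $r$ and $Z_0$, and a point $Z\in\overline{Q_1}$ such that
\begin{equation}\label{eq:claim}
 |Du(Z)|\ge\delta,\qquad z(Z)=0,\qquad e\cdot Du(Z)+P^*(Du(Z))\ge0 .
\end{equation}

Let $\zeta:=|y|^2-s$, $k:=M/2$ and $\Psi:=e\cdot Du+P^*(Du)-\zeta$. Choose $\delta$ below the bound of Lemma~\ref{lem:doubling} for these $k$ and $\zeta$, and such that $(|e|+1)\delta\le\frac14$. By \eqref{eq:contact}, there are points $(x_j,t_j)\to(0,0)$ and positive numbers $h_j,\eta_j\to0$ with
\[
 \int_{t_j-h_j}^{t_j}z_j(x_j,t)\,dt\le\eta_j^2h_j .
\]
Put $\eps_j:=\eta_j|\omega_j|h_j$ and $h_j^*:=h_j\operatorname{sign}\omega_j$. Let $\Theta_j$ be the function \eqref{eq:Theta} formed with $u_j$ and $\eps_j$. We maximize it over $\overline{Q_1}\times\overline{Q_1}$ subject to
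\[
 h_j^*-h_j\le t-s\le h_j^* .
\]
Under this constraint $\omega_j(t-s)\ge0$, so
\[
 u_j(y,t)-u_j(y,s)=M_j(t-s)-|\omega_j|\,\Big|\int_s^tz_j(y,t')\,dt'\Big| .
\]
The choice $y=x_j$, $x=x_j+\eps_je$, $\{t,s\}=\{t_j,t_j-h_j\}$, $t-s=h_j^*$ shows that
\[
 \max\Theta_j\ge(M_j-k)h_j^*-o(\eps_j).
\]
At a maximum point, comparison with $x=y$ gives $|x-y|=O(\eps_j)$. Since the gradients converge uniformly, Young's inequality yields
\[
 u_j(x,t)-u_j(y,t)-\eps_jP\Big(\frac{x-y}{\eps_j}-e\Big)\le\eps_j\big[e\cdot Du+P^*(Du)\big](y,s)+o(\eps_j).
\]
Combining these relations, we find at a maximum point that
\begin{equation}\label{eq:atmax}
 (M_j-k)\big(h_j^*-(t-s)\big)+|\omega_j|\,\Big|\int_s^tz_j(y,t')\,dt'\Big|\le\eps_j\big(\Psi(y,s)+o(1)\big).
\end{equation}

Along a subsequence, $(x,t)$ and $(y,s)$ converge to a common point $Z$. Both terms on the left of \eqref{eq:atmax} are nonnegative. Hence $\Psi(Z)\ge0$, $t-s=h_j^*+o(h_j)$, and the mean of $z_j(y,\cdot)$ between $s$ and $t$ tends to zero. In particular $z(Z)=0$ if $Du(Z)\ne0$.

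Suppose that $|Du(Z)|<\delta$. Then $\zeta(Z)\le(|e|+1)\delta\le\frac14$, so $Z$ is not on the parabolic boundary. The constraint $t-s\ge h_j^*-h_j$ is inactive for large $j$. Lemma~\ref{lem:doubling} thus gives $|Du_j(x,t)|\ge\delta$, a contradiction. This proves the claim.

\smallskip
\textit{Step 3: $\Omega_t\neq\emptyset$ for every $t<0$.}
If $Du(0,0)\ne0$, then $z(0,0)=0$. Otherwise the claim applies at the origin with $e=0$ and $r$ arbitrarily small. In both cases we conclude by \eqref{eq:nested}.

\smallskip
\textit{Step 4: crossing the critical set.}
Fix $t_1\in(-1,0)$. For $x\in\Omega_{t_1}$ put $t^*(x):=\sup\{t:x\in\Omega_t\}$ and $\nu:=G_{t_1}/|G_{t_1}|$. By Lemma~\ref{lem:curvature} and Fubini's theorem,
\[
 F:=\Big(|G_{t_1}|^{1+\gamma}|D\nu|^2+|t^*-t_0|^{-\frac1{1+\beta}}\Big)\mathbf 1_{\Omega_{t_1}}\in L^1_{\rm loc}(B_1)
\]
for a.e.\ $t_0\in(t_1,0)$. Fix such a $t_0$ and suppose that $|B_1\setminus\Omega_{t_0}|>0$.

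We use two facts from \cite[Sections~2.4.3 and~5.11]{EG92}. First,
\begin{equation}\label{eq:density}
 \int_{B_r(x_0)}F\,dx=o(r^{n-1})\qquad\text{as }r\to0
\end{equation}
for $\mathcal H^{n-1}$-a.e.\ $x_0\in B_1$. Second, by Federer's criterion, a set whose measure-theoretic boundary in $B_1$ is $\mathcal H^{n-1}$-null has zero perimeter in $B_1$, and so has zero or full measure. By Step~3, neither is the case for $\Omega_{t_0}$. Hence there are $x_0\in\partial\Omega_{t_0}\cap B_1$ satisfying \eqref{eq:density} and radii $r_i\to0$ with $|B_{r_i}(x_0)\setminus\Omega_{t_0}|\ge cr_i^n$.

Let $s_i:=t_0-r_i^{1+\beta}$. On $\Omega_{s_i}\setminus\Omega_{t_0}$ we have $s_i\le t^*\le t_0$, and so $F\ge1/r_i$. By \eqref{eq:density}, this set has measure $o(r_i^n)$ in $B_{r_i}(x_0)$. Also $G_{s_i}(x_0)=0$ by Step~1. Therefore the fields
\[
 \widetilde G_i(x):=r_i^{-\beta}G_{s_i}(x_0+r_ix)
\]
satisfy the hypotheses of Lemma~\ref{lem:flat}. Pass to the subsequence given there, with $\rho$ and $e_0$ as in that lemma.

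By Step~1, the point $Z_0=(x_0,t_0)$ satisfies \eqref{eq:contact}. We rescale there with $r=\rho r_i$. By \eqref{eq:nested}, at any point $(x,t)\in\overline{Q_1}$ where the rescaled $z$ vanishes, the rescaled gradient equals $\xi=\rho^{-\beta}\widetilde G_i(\rho x)$. Thus, uniformly at all such points,
\[
 |\xi|\le L,\qquad\xi\cdot e_0\ge|\xi|-o(1)\quad\text{as }i\to\infty,
\]
with $L$ independent of $i$. Take $e:=-(L^a+1)e_0$. At the point given by \eqref{eq:claim} we obtain
\[
 0\le e\cdot\xi+P^*(\xi)\le-|\xi|+o(1)\le-\delta+o(1).
\]
This is a contradiction for large $i$. Since $t_1$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Decay of the oscillation}

\begin{lemma}\label{lem:osc}
For every $L\ge2$ there is $\eta\in(0,\frac14)$ with the following property. If $u\in\cS$, and either $|Du(0,0)|\ge1/L$ or $1/L\le\|u_t\|_{L^\infty(Q_1)}\le L$, then
\[
 \osc_{Q_\eta}u_t\le(1-\eta)\osc_{Q_1}u_t .
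\]
\end{lemma}

\begin{proof}
The first case follows from \eqref{eq:smoothosc}. In the second case, suppose that the estimate fails for $u_j\in\cS$ and $\eta_j\to0$. After changing signs and passing to a subsequence, we have $u_j\to u$ and $M_j:=\esssup_{Q_1}\partial_tu_j\to M>0$. Define $z_j$ with $\omega_j:=\osc_{Q_1}\partial_tu_j>0$. Then, for every $r$,
\[
 \essinf_{Q_r}z_j\to0\qquad\text{and}\qquad\essinf_{Q_r}(1-z_j)\to0 .
\]
By Proposition~\ref{prop:smp}, $u_t\equiv M$ and $z_j\to0$ in $\cR(u)\ne\emptyset$. Corollary~\ref{cor:bounded}(ii) now gives $\omega_j\to0$. We may therefore apply Proposition~\ref{prop:smp} again, with $M_j-\omega_j$ and $-\omega_j$. It yields $1-z_j\to0$ in $\cR(u)$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:holder}
For every $\kappa\in(0,1)$ there are $\alpha_\kappa,C_\kappa>0$ with the following property. Let $u\in\cS$, $Z\in Q_{1/2}$, $R\le\frac14$ and $0<r\le R^2$. If $|Du(Z)|+\|u_t\|_{L^\infty(Q_r(Z))}\ge\kappa$, then
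\[
 \osc_{Q_r(Z)}u_t\le C_\kappa\Big(\frac r{R^2}\Big)^{\alpha_\kappa}\osc_{Q_R(Z)}u_t .
\]
\end{proposition}

\begin{proof}
Let $d:=|Du(Z)|$. For $\rho\le\frac1{16}$ put
\[
 \mu(\rho):=\min\big\{1,\ C_1\max\{d,\rho^\beta\}\big\},\qquad\cC_\rho:=Q_\rho^{\mu(\rho)}(Z),
\]
where $C_1\ge1$. These cylinders increase with $\rho$, and $Q_\rho(Z)\subset\cC_\rho\subset Q_{\sqrt\rho}(Z)$. By Corollary~\ref{cor:bounded}(i) and Lemma~\ref{lem:growth}, we can fix $C_1$ so that $|Du|\le\mu(\rho)$ in $\cC_\rho$. Thus $v:=u_{\rho,\mu(\rho)}$ belongs to $\cS$.

Let $r\le\rho\le R^2$. If $d\ge\min\{\rho^\beta,\kappa/2\}$, then $|Dv(0,0)|\ge\min\{1/C_1,\kappa/2\}$. Otherwise $\rho^\beta\le\mu(\rho)\le C_1\rho^\beta$ and $\kappa/2\le\|u_t\|_{L^\infty(\cC_\rho)}\le C$, so $\|v_t\|_{L^\infty(Q_1)}$ is bounded above and below. In both cases Lemma~\ref{lem:osc} applies to $v$ with $L=L(\kappa)$.

Since $\mu(\eta^2\rho)\ge\eta^{2\beta}\mu(\rho)$, the rescaling maps $\cC_{\eta^2\rho}$ into $Q_\eta$. Hence
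\[
 \osc_{\cC_{\eta^2\rho}}u_t\le(1-\eta)\osc_{\cC_\rho}u_t\qquad\text{for }r\le\rho\le R^2,
\]
and we iterate starting from $\rho=R^2$.
\end{proof}

In particular, $\osc_{Q_r(Z)}u_t\le2\kappa+C_\kappa r^{\alpha_\kappa}$ for every $\kappa$. So the time derivatives of functions in $\cS$ are continuous, with a common modulus of continuity in $Q_{1/2}$. The perturbation argument needs the following linear form of this fact.

\begin{proposition}\label{prop:linear}
Let $\kappa\in(0,1)$. Suppose that $v\in\cS$, $b\in\R$ and $E>0$ satisfy
\[
 |v(x,t)-v(x,0)-bt|\le E\ \text{ in }Q_1,\qquad\max\{|Dv(0,0)|,|b|,E\}\ge\kappa .
\]
Then $|v_t(0,0)-b|\le C(\kappa)E$. Moreover, for every $\eta>0$ there is $R=R(\kappa,\eta)>0$ such that $\osc_{Q_R}v_t\le\eta E$.
\end{proposition}

\begin{proof}
Averaging $v_t$ over a vertical segment of length $r^2$, we get
\begin{equation}\label{eq:average}
 |v_t(Z)-b|\le\osc_{Q_r(Z)}v_t+2Er^{-2}\qquad\text{for }Z\in Q_{1/4},\ r\le\tfrac14 .
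\end{equation}
If $E\ge E_*$, for any fixed $E_*=E_*(\kappa)>0$, both assertions follow from \eqref{eq:average} and the common modulus of continuity.

Let $E<E_*<\kappa$. Then $|Dv(0,0)|\ge\kappa$ or $|b|\ge\kappa$. We use \ref{P1} in the first case, and \eqref{eq:average} with $E_*$ small in the second. In this way we find $r_0=r_0(\kappa)\le\frac18$ such that $|Dv|+|v_t|\ge\kappa/2$ in $Q_{2r_0}$. Proposition~\ref{prop:holder} therefore applies at every point of $Q_{2r_0}$.

Put $\varphi(R):=\sup_{Q_R}|v_t-b|$ and let $r_0\le R<R'\le2r_0$. Taking $r=c(R'-R)^2$ in \eqref{eq:average}, with $c$ small, we obtain
\[
 \varphi(R)\le\tfrac12\varphi(R')+CE(R'-R)^{-4}.
\]
Since $\varphi$ is bounded, the standard iteration lemma \cite[Lemma~6.1]{G03} gives $\varphi(r_0)\le CE$. One more application of Proposition~\ref{prop:holder} proves the second assertion.
\end{proof}

\section{One-step intrinsic improvement}\label{sec:step}

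We now return to \eqref{eq:main}. Set $\Lambda:=2C_0$, with $C_0$ from Lemma~\ref{lem:growth}. In the next lemma the size of the gradient on a cylinder is determined by three quantities: the gradient at the center, the approximate time derivative $b$, and the error $E$.

\begin{lemma}\label{lem:step}
There are $\vartheta,\eps_0\in(0,\frac14)$ and $C$, depending only on $n,p,\gamma$, with the following property. Let $u$ solve \eqref{eq:main} with $f$ continuous. Suppose that $b\in\R$ and $E>0$ satisfy
\[
 |Du|\le1,\qquad|u(x,t)-u(x,0)-bt|\le E,\qquad|f|\le\eps_0E\qquad\text{in }Q_1,
\]
and
\begin{equation}\label{eq:normal}
 \max\big\{\Lambda|Du(0,0)|,\ \Lambda|b|^\beta,\ E^\beta\big\}=1 .
\end{equation}
Then there is $b'$ with $|b'-b|\le CE$ such that, for every $E'\in[E/2,E]$, the numbers
\[
 \lambda:=\max\big\{\Lambda|Du(0,0)|,\ \Lambda(\vartheta|b'|)^\beta,\ (\vartheta E')^\beta\big\},\qquad T:=\vartheta^2\lambda^{-\gamma}
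\]
satisfy $\vartheta^2\le T\le\vartheta$ and
\[
 |Du|\le\lambda,\qquad|u(x,t)-u(x,0)-b't|\le E'T\qquad\text{in }Q_\vartheta^\lambda .
\]
\end{lemma}

\begin{proof}
Let $v$ solve the homogeneous equation in $Q_{3/4}$ with $v=u$ on the parabolic boundary. The functions $u\mp\eps_0E(t+1)$ are a subsolution and a supersolution of that equation. Hence $|u-v|\le\eps_0E$. By \ref{P1} and interpolation,
\begin{equation}\label{eq:close}
 \|Du-Dv\|_{L^\infty(Q_{1/2})}\le C\eps_0^{\sigma/(1+\sigma)} .
\end{equation}
We take $\eps_0$ so small that the right-hand side is at most $1/(2\Lambda)$. Then $|Dv|\le2$ in $Q_{1/2}$, so $v_{1/2,2}\in\cS$. Also $|v(x,t)-v(x,0)-bt|\le3E$. By \eqref{eq:normal}, Proposition~\ref{prop:linear} applies to $v_{1/2,2}$ with $\kappa=\kappa(n,p,\gamma)$. Thus $b':=v_t(0,0)$ satisfies $|b'-b|\le CE$.

By \eqref{eq:normal}, either $\Lambda|Du(0,0)|=1$, or
\[
 \Lambda^{-1-\gamma}\le|b|+E\le C(|b'|+E').
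\]
In both cases $\lambda\ge c_1\vartheta^\beta$ with $c_1=c_1(n,p,\gamma)>0$. Since $|b'|\le C$, we also have $\lambda\le1$ for small $\vartheta$. It follows that $\vartheta^2\le T\le C\vartheta^{1+\beta}\le\vartheta$ for small $\vartheta$.

Let $\eta:=\min\{\frac14,(c_1/\Lambda)^{1+\gamma}\}$. Proposition~\ref{prop:linear} gives $R=R(n,p,\gamma)\le\frac12$ such that
\begin{equation}\label{eq:vt}
 |v_t-b'|\le\eta E\quad\text{in }Q_R .
\end{equation}
We now fix $\vartheta\le R^2$ so small that, in addition to the above, $C_0(\vartheta/R)^{\beta'}\le c_1\vartheta^\beta$. This is possible because $\beta'>\beta$. We then fix $\eps_0\le\vartheta^2/8$ so small that the right-hand side of \eqref{eq:close} is at most $c_1\vartheta^\beta/\Lambda\le\lambda/\Lambda$.

With $S:=|b'|+\eta$, these choices give
\[
 |Dv(0,0)|\le\frac{2\lambda}\Lambda,\qquad(S\vartheta)^\beta\le\frac{2\lambda}\Lambda,\qquad C_0(\vartheta/R)^{\beta'}\le\lambda .
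\]
Lemma~\ref{lem:growth} yields $|Dv|\le\lambda/2$, and hence $|Du|\le\lambda$, in $Q_\vartheta^\lambda\subset Q_R$. In the same cylinder, \eqref{eq:vt} gives
\[
 |u(x,t)-u(x,0)-b't|\le\tfrac14ET+2\eps_0E\le\tfrac12ET\le E'T.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dimension}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i) put $K:=1+\omega_f(1)$; in case (ii) we may assume $K>0$. Let $\omega:=\omega_f/K$, so that $\omega\le1$ on $(0,1]$. Define
\[
 E_0:=1,\qquad E_{j+1}:=\max\big\{E_j/2,\ \omega(\vartheta^{j+1})\big\},\qquad\Sigma_j:=\sum_{i\ge j}E_i .
\]
Then $E_j/2\le E_{j+1}\le E_j$, and $\Sigma_0<\infty$ by the Dini condition. Define $\alpha_0$ by $\vartheta^{\alpha_0}=\frac12$. In case (ii) we have $E_j\le\vartheta^{j\alpha}$, and so $\Sigma_j\le C\vartheta^{j\alpha}$.

\smallskip
\textit{Step 1: the iteration.}
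Fix $Z_0\in Q_{1/2}$. Subtract $f(Z_0)t$ from $u$, and rescale at $Z_0$ by \eqref{eq:scaling} with $r=\frac14$ and a large $\mu$ that does not depend on $Z_0$. By \ref{P1}, we may then assume that
\[
 |Du|\le\frac1\Lambda,\quad|u(x,t)-u(x,0)|\le1\ \text{ in }Q_1,\qquad|f|\le\eps_0\omega(r)\ \text{ in }B_r\times(-r,0]
\]
for all $r\le1$. Let $d:=|Du(0,0)|$, $r_j:=\vartheta^j$ and $b_0:=0$. We construct numbers $b_j$ such that, with
\[
 \mu_j:=\max\big\{\Lambda d,\ \Lambda(r_j|b_j|)^\beta,\ (r_jE_j)^\beta\big\},\qquad T_j:=r_j^2\mu_j^{-\gamma},
\]
we have $T_j\le r_j$ and
\begin{equation}\label{eq:induction}
 |Du|\le\mu_j,\qquad|u(x,t)-u(x,0)-b_jt|\le E_jT_j\qquad\text{in }Q_{r_j}^{\mu_j}.
\end{equation}

This holds for $j=0$, since $\mu_0=1$. Assume it for $j$, and put $\sigma_j:=r_j\mu_j^{-1-\gamma}$. As $T_j\le r_j$, we have $|f|\le\eps_0E_j$ in $Q_{r_j}^{\mu_j}$. So $u_{r_j,\mu_j}$ satisfies the hypotheses of Lemma~\ref{lem:step} with $b=\sigma_jb_j$ and $E=\sigma_jE_j$. Here \eqref{eq:normal} is the definition of $\mu_j$. Take $E'=\sigma_jE_{j+1}$ and $b_{j+1}:=b'/\sigma_j$. Then $\lambda=\mu_{j+1}/\mu_j$, and we obtain \eqref{eq:induction} for $j+1$, together with
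\begin{equation}\label{eq:increments}
 |b_{j+1}-b_j|\le CE_j,\qquad\vartheta^2\le T_{j+1}/T_j\le\vartheta .
\end{equation}
In particular $b_j$ converges, and differs from its limit by at most $C\Sigma_j$.

\smallskip
\textit{Step 2: continuity of $u_t$.}
We return to the original variables. Step~1 assigns to each $Z=(x,t)\in Q_{1/2}$ a number $w(Z)$, with $|w(Z)|\le C$, and times $T_j(Z)$. Their ratios satisfy \eqref{eq:increments}, $T_0$ is independent of $Z$, and
\begin{equation}\label{eq:expansion}
 |u(y,t)-u(y,t-h)-w(Z)h|\le C\Sigma_jT_j(Z)
\end{equation}
for $|y-x|<\vartheta^j/4$ and $0\le h\le T_j(Z)$. Given $0<h\le T_j(Z)$, we use this at the level $i\ge j$ with $T_{i+1}(Z)<h\le T_i(Z)$. This gives
\begin{equation}\label{eq:quotient}
 \Big|\frac{u(x,t)-u(x,t-h)}h-w(Z)\Big|\le C\Sigma_j .
\end{equation}
Thus $w$ is the left derivative of $u$ in time.

Let $Z'=(x',t)\in Q_{1/2}$ with $|x-x'|<\vartheta^j/4$. By symmetry we may assume that $h:=T_j(Z)\le T_j(Z')$. By \eqref{eq:expansion}, the difference quotient with step $h$ at $Z'$ is within $C\Sigma_j$ of $w(Z)$. By \eqref{eq:quotient}, it is within $C\Sigma_j$ of $w(Z')$. Hence
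\begin{equation}\label{eq:modulus}
 |w(Z)-w(Z')|\le C\Sigma_j .
\end{equation}
Next let $Z'=(x,t-h)\in Q_{1/2}$ with $0<2h\le T_0\vartheta^{2j}$. We apply \eqref{eq:quotient} at $Z$ with steps $h$ and $2h$, and at $Z'$ with step $h$. This gives \eqref{eq:modulus} again.

So $w$ is continuous, and therefore $u_t=w$ in $Q_{1/2}$. By translation and scaling, $u_t$ is continuous in all of $Q_1$. In case (ii), \eqref{eq:modulus} and $\Sigma_j\le C\vartheta^{j\alpha}$ give the $C^{\alpha,\alpha/2}$ estimate.

\smallskip
\textit{Step 3: proof of \eqref{eq:flux}.}
In the normalization of Step~1, suppose that $d>0$. Choose $j$ with $r_j\le d^{1+\gamma}<r_{j-1}$. Since $|b_j|+E_j\le C$, we have $d\le\mu_j\le Cd$ and $\sigma_j\le1$. The gradient of $u_{r_j,\mu_j}$ is bounded by $1$ in $Q_1$ and has length at least $1/C$ at the origin. By \ref{P1}, in a fixed cylinder about the origin this function solves a uniformly parabolic linear equation. Its coefficients are H\"older continuous, and its source has modulus of continuity at most $C\omega_f$.

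The Schauder estimate for Dini data (see \cite{W06}) gives $|D^2u(0,0)|\le C\mu_j/r_j\le Cd^{-\gamma}$. Hence the continuous field $|Du|^\gamma Du$ has a uniformly bounded spatial derivative at all points of $Q_{1/2}$ where it does not vanish. It is therefore Lipschitz in $x$. The inverse of $\xi\mapsto|\xi|^\gamma\xi$ is $\beta$-H\"older continuous, which gives the last assertion of (i).
\end{proof}

The example behind Theorem~\ref{thm:dimension} is modeled on the focusing solutions of the $p$-Laplace equation \cite{GV97}. An explicit subsolution is enough for our purpose.

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Put
\[
 N:=\frac{2+\gamma}\gamma,\qquad d:=n-1+(p-1)(N-1),\qquad c_*:=(\gamma N^{1+\gamma}d)^{-1/\gamma},
\]
and
\[
 L:=\sqrt n,\qquad\delta:=\frac{(p-1)N(1+2L)}d,\qquad\eps:=\delta+\frac1L .
\]
Then $\eps\le C(p,\gamma)n^{-1/2}<1$ for large $n$. With $r=|x|$ and $b:=(1-\eps)(1+\beta)$, define
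\[
 \overline u:=c_*r^N(-t)^{-1/\gamma},\qquad\underline u:=c_*r^N\tau^{-1/\gamma},\qquad\tau:=\big((-t)^L+r^{bL}\big)^{1/L}.
\]
For a positive increasing radial function $v$, with $g:=rv_r/v$, we have
\begin{equation}\label{eq:radial}
 |Dv|^\gamma\DN v=\frac{(vg)^{1+\gamma}}{r^{2+\gamma}}\Big[n-1+(p-1)\Big(g-1+\frac{rg_r}g\Big)\Big].
\end{equation}
Hence $\overline u$ solves the homogeneous equation for $r>0$, $t<0$.

For $\underline u$, let $\xi:=(-t/\tau)^L\in(0,1)$ and $\lambda:=(1-\eps)\beta$. Then
\[
 \underline u_t=\frac{\underline u}{\gamma\tau}\,\xi^{1-1/L},\qquad g=N\big(1-\lambda(1-\xi)\big)\ge1,\qquad r\xi_r=-Lb\,\xi(1-\xi).
\]
The bracket in \eqref{eq:radial} is therefore at least $d\,(1-\delta(1-\xi))$. Since $1-s(1-\xi)\ge\xi^s$ for $s\in[0,1]$, we obtain
\[
 |D\underline u|^\gamma\DN\underline u\ge\frac{\underline u}{\gamma\tau}\,\xi^{\lambda(1+\gamma)+\delta}=\frac{\underline u}{\gamma\tau}\,\xi^{1-1/L}=\underline u_t .
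\]
On the axis $r=0$, $t<0$, both functions vanish together with their gradients, so the viscosity inequalities hold there as well. Thus $\underline u\le\overline u$ are a subsolution and a solution for $t<0$.

The function $\underline u$ is continuous in $\overline{Q_1}$. Let $u$ solve the homogeneous equation in $Q_1$ with boundary values $\underline u$. By \ref{P2}, $u$ is radial and $\underline u\le u\le\overline u$ for $t<0$. Consequently
\begin{equation}\label{eq:example}
 u(0,t)=0\ \text{ for all }t\in(-1,0],\qquad u(x,0)\ge c_*r^{1+\beta+N\beta\eps}.
\end{equation}

Suppose that $u_t\in C^{\alpha,\alpha/2}(Q_{1/2})$. Then $u_t(x,0)\le Cr^\alpha$. At time $0$ and wherever $u_r>0$, the equation holds classically and gives $(u_r^{1+\gamma})_r\le Cr^\alpha$. Since $u_r(0,0)=0$, two integrations yield $u(x,0)\le Cr^{1+\beta+\alpha\beta}$. Comparing with \eqref{eq:example}, we conclude that $\alpha\le N\eps\le C(p,\gamma)n^{-1/2}$.
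\end{proof}

\end{document}
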